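# An elementary proof of the Newton-polygon decomposition of the Jelonek set

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Hilany and Tsigaridas showed that the non-properness set of a real or complex polynomial map of the plane is the union of limit sets attached to the edges of its Newton polygon. Their proof uses Jelonek's uniruledness theorem, the discriminant, generic segments and Puiseux expansions. We give a half-page proof that uses only the Bolzano–Weierstrass theorem and the intermediate value theorem. It applies to every non-constant polynomial map $\mathbb K^2\to\mathbb K^m$. It also identifies the single point at which the printed statement needs a closure.

## 1. Statement and background

Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$, and let $f=(f_1,\dots,f_m):\mathbb K^2\to\mathbb K^m$ be a non-constant polynomial map. Its *Jelonek set*, or non-properness set, is
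$$J_f=\{y\in\mathbb K^m:\ f(\xi_k)\to y\text{ for some sequence with }\|\xi_k\|\to\infty\}.$$

For $a\in\mathbb Z^2$ write $x^a=x_1^{a_1}x_2^{a_2}$. Let $\Delta_i$ be the convex hull of $0$ and the exponents of $f_i$, and put $\Delta=\Delta_1+\dots+\Delta_m$. Each edge $\Gamma$ of $\Delta$ has a primitive inner normal $n\in\mathbb Z^2$, so that $\Gamma$ is the set where $\langle n,\cdot\rangle$ is minimal on $\Delta$. If $\Delta$ is a segment, we count it as two edges, one for each normal. We call $\Gamma$ an *infinity edge* if $n$ has a negative coordinate.

Choose a basis $(v,w)$ of $\mathbb Z^2$ with $\langle n,v\rangle=0$ and $\langle n,w\rangle=1$. A sequence $(\xi_k)$ in $(\mathbb K^*)^2$ *approaches* $\Gamma$ if
$$\xi_k^{\,v}\to\rho\ \text{ for some }\rho\in\mathbb K^*,\qquad \xi_k^{\,w}\to0. \tag{1}$$
The other possible bases are $(\pm v,\,w+jv)$ with $j\in\mathbb Z$, so this notion does not depend on the choice.

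Let $T^\rho(\Gamma)\subseteq\mathbb K^m$ be the set of limits of $f(\xi_k)$ along sequences satisfying (1) with the given $\rho$. The *face set* of $\Gamma$ is
$$T(\Gamma)=\bigcup_{\rho\in\mathbb K^*}T^\rho(\Gamma).$$
By a diagonal argument, $J_f$ and each $T^\rho(\Gamma)$ are closed. All closures below are Euclidean.

**Theorem 1.** *With $\Gamma$ running over the infinity edges of $\Delta$,*
$$J_f\setminus\{f(0)\}\ \subseteq\ \bigcup_\Gamma T(\Gamma)\ \subseteq\ J_f
\qquad\text{and}\qquad
J_f=\bigcup_\Gamma\overline{T(\Gamma)}.$$

### Relation to the original statement

The main result of El Hilany and Tsigaridas [6, Theorem 4.15] is the case where $m=2$, $f$ is dominant and $f(0)\in(\mathbb K^*)^2$. The last condition is a standing assumption of their Section 4, and it makes $\Delta_i$ the Newton polygon of $f_i$.

Their *topological face multiplicity set* $\mathtt{TF}_{\mathbb K}(\Gamma)$ [6, Definition 4.5] equals $T(\Gamma)$. They write $f(x)=y$ in the coordinates $z=(x^v,x^w)$ and clear denominators, which changes nothing on the torus. They then take the closure of each $T^\rho(\Gamma)$, which is already closed. Finally, they keep those $\rho$ for which $(\rho,0)$ solves the cleared system for some $y$. By continuity, this discards only empty sets.

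The identity is printed in [6] as $J_f=\bigcup_\Gamma T(\Gamma)$. Read literally, it can fail at the point $f(0)$ (Example 3). The closed form is the one the authors actually use: in their Example 4.6 and Algorithm 3 they include the parameter value $\rho=0$ for edges through the origin. Proposition 2 shows that taking closures does exactly this and nothing else.

### Previous work

Jelonek proved that the non-properness set of a dominant map is covered by polynomial curves, over $\mathbb C$ [7] and over $\mathbb R$ [8]. This property is called uniruledness. In the complex plane these curves can be found by Newton–Puiseux expansion; see Chau [3] and Peretz [9, Theorem 3.3]. El Hilany [4, 5] described $J_f$ through faces of Newton polytopes in any dimension, under genericity assumptions.

To our knowledge, [6] contains the only proof of the edge decomposition without such assumptions. That proof has four parts:

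1. It reduces, by density, to points with finite fibre.
2. It chooses a segment ending at such a point and avoiding $J_f$, the face sets, the discriminant and the images of the axes. For this it invokes Jelonek's theorems and refers to a later resultant analysis.
3. It expands the solutions over the segment in Puiseux series and applies Bernstein's argument [2].
4. It uses Puiseux series again for the reverse inclusion.

### What is new

Section 2 is a complete proof of Theorem 1 that uses none of these tools and quotes no result from algebraic or semialgebraic geometry. In particular, it needs no curve selection lemma or toric compactification. It works with an arbitrary escaping sequence, treats both fields at once, and drops the assumptions that $f$ is dominant and $m=2$. Section 3 determines the role of the point $f(0)$.

The two underlying ideas are classical. That the largest monomials of a vanishing sum must cancel is the Newton-polygon principle, also behind [1] and [2]. Step 3 is the usual connectedness argument for cluster sets.

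## 2. Proof of Theorem 1

Let $S$ be the union of the sets $T(\Gamma)$ over the infinity edges.

**Step 1: $S\subseteq J_f$.** Let $(\xi_k)$ approach an edge $\Gamma$. Every $a\in\mathbb Z^2$ can be written as $a=pv+\langle n,a\rangle w$ with $p\in\mathbb Z$, so
$$\xi_k^{\,a}=(\xi_k^{\,v})^{p}\,(\xi_k^{\,w})^{\langle n,a\rangle}. \tag{2}$$
Take $a=(1,0)$ and $a=(0,1)$. By (1), $\|\xi_k\|\to\infty$ if $\Gamma$ is an infinity edge, and $(\xi_k)$ is bounded otherwise. In particular $S\subseteq J_f$.

**Step 2: $J_f\setminus\{f(0)\}\subseteq S$.** Let $\|\xi_k\|\to\infty$ and $f(\xi_k)\to y\ne f(0)$. After moving each $\xi_k$ slightly, we may assume $\xi_k\in(\mathbb K^*)^2$. Choose $i$ with $y_i\neq f_i(0)$ and write
$$f_i-y_i=\sum_{c\in A}\lambda_c\,x^c,\qquad\text{all }\lambda_c\ne0 .$$
Then $0\in A$, and the convex hull of $A$ is $\Delta_i$.

After passing to a subsequence, one exponent $a\in A$ always gives a largest monomial:
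$$|\xi_k^{\,c-a}|\le1\qquad\text{for all }c\in A\text{ and all }k. \tag{3}$$
Taking $c=0$ gives $|\xi_k^{\,a}|\ge1$. Therefore
$$\lambda_a+\sum_{c\in A\setminus\{a\}}\lambda_c\,\xi_k^{\,c-a}=\frac{f_i(\xi_k)-y_i}{\xi_k^{\,a}}\longrightarrow0 .$$
Since $\lambda_a\neq0$, there is $b\in A\setminus\{a\}$ with $\xi_k^{\,b-a}\not\to0$. Write $b-a$ as a positive multiple of a primitive vector $v\in\mathbb Z^2$. Then $|\xi_k^{\,v}|\le1$ and $\xi_k^{\,v}\not\to0$. Passing to a subsequence, we get $\xi_k^{\,v}\to\rho\in\mathbb K^*$.

Complete $v$ to a basis $(v,w)$ of $\mathbb Z^2$. The coordinates of $\xi_k$ are Laurent monomials in $\xi_k^{\,v}$ and $\xi_k^{\,w}$, and $\|\xi_k\|\to\infty$. So no subsequence of $\xi_k^{\,w}$ converges in $\mathbb K^*$, and along some subsequence $|\xi_k^{\,w}|$ tends to $0$ or to $\infty$. Replacing $w$ by $-w$ if necessary, we obtain (1).

Define the primitive vector $n\in\mathbb Z^2$ by $\langle n,v\rangle=0$ and $\langle n,w\rangle=1$. Formula (2), applied to $c-a$, and the bound (3) force $\langle n,c-a\rangle\ge0$ for all $c\in A$. Thus $\langle n,\cdot\rangle$ attains its minimum on $\Delta_i$ at both $a$ and $b$. Adding a minimizer from each other summand gives two distinct minimizers on $\Delta$.

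Hence $n$ is the inner normal of an edge $\Gamma$ of $\Delta$, and $(\xi_k)$ approaches $\Gamma$. The sequence is unbounded, so $\Gamma$ is an infinity edge by Step 1. Therefore $y\in S$.

**Step 3: if $f(0)\in J_f$, then $f(0)\in\overline S$.** Fix $\varepsilon>0$. For each $k$, the set $\{x\in\mathbb K^2:\|x\|>k\}$ is connected. On this set $\|f(x)-f(0)\|$ takes values below $\varepsilon$, because $f(0)\in J_f$. It also takes values above $\varepsilon$, because a non-constant polynomial is unbounded. So there is a point $\xi_k$ with
$$\|\xi_k\|>k,\qquad\|f(\xi_k)-f(0)\|=\varepsilon .$$
A subsequence of $f(\xi_k)$ converges to a point of $J_f$ at distance exactly $\varepsilon$ from $f(0)$. By Step 2 this point lies in $S$. Since $\varepsilon$ was arbitrary, $f(0)\in\overline S$.

The three steps give $S\subseteq J_f\subseteq\overline S$. As $J_f$ is closed and there are finitely many edges, $J_f=\overline S=\bigcup_\Gamma\overline{T(\Gamma)}$. ∎

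## 3. What the closures add

Write $f=\sum_a c_ax^a$ with $c_a\in\mathbb K^m$.

**Proposition 2.** *Let $\Gamma$ be an edge of $\Delta$.*

*(a) If $0\notin\Gamma$, then $T(\Gamma)$ is closed.*

*(b) If $0\in\Gamma$, choose $v$ with non-negative coordinates and put $\varphi(t)=\sum_{j\ge0}c_{jv}t^j$. Then*
$$T(\Gamma)=\varphi(\mathbb K^*),\qquad\overline{T(\Gamma)}=\varphi(\mathbb K)=T(\Gamma)\cup\{f(0)\}.$$

*Consequently $J_f=S$ if no infinity edge contains the origin, and $J_f=S\cup\{f(0)\}$ otherwise.*

*Proof.* (a) Since $0\in\Delta\setminus\Gamma$, the minimum $-e$ of $\langle n,\cdot\rangle$ on the exponents of $f$ is negative. In the coordinates $z=(x^v,x^w)$,
$$z_2^{\,e}f=h(z_1)+z_2R(z_1,z_2),\qquad 0\neq h\in\mathbb K[z_1^{\pm1}]^m,\quad R\in\mathbb K[z_1^{\pm1},z_2]^m .$$
If $f(\xi_k)$ converges along a sequence satisfying (1), then $h(\rho)=0$. So only finitely many of the closed sets $T^\rho(\Gamma)$ are non-empty.

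(b) Now $\langle n,a\rangle\ge0$ for every exponent $a$ of $f$, with equality exactly when $a$ is a multiple of $v$. By (2), $f(\xi_k)\to\varphi(\rho)$ along every sequence satisfying (1). Such sequences exist for each $\rho\in\mathbb K^*$, so $T(\Gamma)=\varphi(\mathbb K^*)$. A polynomial map in one variable is constant or proper, so $\varphi(\mathbb K)$ is closed. Finally, $\varphi(0)=f(0)$.

The last assertion now follows from Theorem 1. ∎

**Example 3 (the closure is necessary).** Let $f=(1+x_1,\ 1+x_1x_2)$. This map has dense image and $f(0)=(1,1)$, so it satisfies the hypotheses of [6] over both fields.

The polygon $\Delta$ has vertices $(0,0)$, $(1,0)$, $(2,1)$, $(1,1)$. Its infinity edges have inner normals $(-1,1)$, $(0,-1)$ and $(1,-1)$. By (2), $|x_1|\to\infty$ along sequences approaching the first edge, and $|x_1x_2|\to\infty$ along sequences approaching the second. These two face sets are therefore empty. The third is $\{(1,1+\rho):\rho\ne0\}$.

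Thus $(1,1)\notin S$. But $(1,1)\in J_f$, because $f(0,k)=(1,1)$ for all $k$.

## 4. Complement: computing the face sets

This section is not needed for Theorem 1. In [6] the decomposition is used to compute $J_f$, by means of resultants and, over $\mathbb R$, curve topology and real root counting. We do not address that procedure or its complexity bounds.

For completeness, we show how the face sets not given by Proposition 2(b) can be computed over either field. The method is the classical Newton-polygon recursion, as in [9, Theorem 3.3]. We only start it at an edge and add the signs needed over $\mathbb R$.

**Proposition 4.** *If $0\notin\Gamma$, then $T(\Gamma)$ is a finite, possibly empty, union of images of non-constant polynomial maps $\mathbb K\to\mathbb K^m$. These maps can be found by finitely many substitutions and computations of the roots in $\mathbb K$ of univariate polynomials.*

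*Proof.* For $F\in\mathbb K[u,t^{\pm1}]^m$ and $r\in\mathbb K$, let $L_r(F)$ be the set of limits of $F(u_k,t_k)$ with $u_k\to r$ and $0\ne t_k\to0$. Put $L(F)=\bigcup_{r\in\mathbb K}L_r(F)$. Note that for any integer $q\ne0$, every element of $\mathbb K^*$ is a $q$-th power up to sign.

*Start.* Since $0\notin\Gamma$, the form $\langle n,\cdot\rangle$ is negative at some exponent of $f$. Exchanging the variables if necessary, assume $n_1<0$. Every point of the torus has the form $x=(\pm t^{n_1},ut^{n_2})$. With $v=(n_2,-n_1)$ we have, up to sign, $x^v=u^{-n_1}$ and $x^w=u^{w_2}t$. Passing to subsequences in (1) gives
$$T(\Gamma)=\bigcup_{\pm}\ \bigcup_{r\ne0}L_r(F^\pm),\qquad F^\pm(u,t)=f(\pm t^{n_1},ut^{n_2}).$$
Both maps $F^\pm$ have a pole along $t=0$.

*Reduction.* Let $F$ have a pole of order $e\ge1$ along $t=0$, and put $h=(t^eF)|_{t=0}\neq0$. Then $L_r(F)$ is empty unless $h(r)=0$. Let $r$ be a zero of the vector polynomial $h$, of order $\mu\geq 1$, and write
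$$t^eF(r+u,t)=\sum_{j,l\ge0}d_{jl}\,u^jt^l .$$
Let $\theta=p/q$, in lowest terms with $q>0$, be the least of $e/\mu$ and the numbers $l/(\mu-j)$ with $j<\mu$ and $d_{jl}\ne0$. It is positive, since $d_{j0}=0$ for $j<\mu$. We claim that
$$L_r(F)=L(G^+)\cup L(G^-),\qquad G^\pm(u,t)=F(r+ut^p,\pm t^q). \tag{4}$$

The inclusion $\supseteq$ is immediate. Conversely, suppose that $u_k,t_k\to0$ and $F(r+u_k,t_k)$ converges. If $|u_k|/|t_k|^\theta\to\infty$ along a subsequence, then every term of the sum other than $d_{\mu0}u_k^\mu$ is $o(|u_k|^\mu)$, by the choice of $\theta$. Since $e\ge\mu\theta$, this gives
$$\|F(r+u_k,t_k)\|\sim\|d_{\mu0}\|\,|u_k|^\mu/|t_k|^e\to\infty,$$
a contradiction. So, writing $t_k=\pm s_k^q$, the sequence $u_k/s_k^p$ is bounded. Along a subsequence it converges and the sign is constant. This proves (4).

*Termination.* The pole order of $G^\pm$ is $\tilde e=qe-p\mu\ge0$. Its leading coefficient is
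$$\tilde h(u)=\sum_{pj+ql=p\mu}\pm\, d_{jl}\,u^j,$$
which has degree $\mu$. If $\tilde e=0$, then $L(G^\pm)=\tilde h(\mathbb K)$ and we stop.

If $\tilde e>0$, we repeat the reduction at each zero $\tilde r\in\mathbb K$ of $\tilde h$. In this case $\theta<e/\mu$, so $\tilde h$ has at least two terms. The order of $\tilde r$ is at most $\mu$. If it equals $\mu$, then $\tilde h$ is a constant vector times $(u-\tilde r)^\mu$, with $\tilde r\neq0$. Then $u^{\mu-1}$ occurs in $\tilde h$, so $ql=p$ for some $l$. Hence $q=1$ and $\tilde e<e$.

Thus the pair of positive integers $(\mu,e)$ decreases lexicographically. Each step has finitely many branches, so the recursion ends. ∎

Theorem 1 and Propositions 2 and 4 together compute $J_f$, edge by edge, as a finite union of polynomial curves. In particular, Jelonek's uniruledness theorem for maps of the plane, which is an input to the proof in [6], follows here as a consequence.
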